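\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\E{\mathbf E}
\def\Tr{\operatorname{Tr}}
\def\sgn{\operatorname{sgn}}
\def\rank{\operatorname{rank}}
\def\ri{\mathrm i}
\def\CN{\mathcal N}
\def\CS{\mathcal S}
\def\CV{\mathcal V}
\def\CJ{\mathcal J}
\def\CG{\mathcal G}
\def\CA{\mathcal A}
\def\CK{\mathcal K}
\def\CR{\mathcal R}
\def\vs{\vskip 0.2cm}

\begin{document}
\title{On the Spectral Knee of Large Random Causal Sets\\ in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ random points in a causal diamond of four-dimensional Minkowski space and the Pauli--Jordan matrix of the massless scalar field on this causal set. This is a dilute random matrix with dependent entries. In simulations, its eigenvalues follow a continuum power law up to a ``knee'', and the truncations used to compute entanglement entropy depend on the position of this knee.

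We determine the spectrum to leading order on both sides of the knee. The $k$-th eigenvalue is asymptotic to its continuum counterpart whenever $k=o(N^{3/4})$. For $k$ of order $N^{3/4}$ it follows a modified Weyl law, which ends at $k=(\alpha+o(1))N^{3/4}$, where the eigenvalues merge with a bulk that has a non-random limiting distribution. The constant $\alpha\in(0,\infty)$ and both laws are expressed through the generating function of tree-type walks along light cones. In two dimensions, by contrast, the continuum asymptotics persists for all $1\ll k\ll N$.
\end{abstract}

{\it Running title:} Spectral Knee of Random Causal Sets

\section{Introduction, main results and discussion}

Causal set theory replaces spacetime by a random partial order, obtained by restricting the causal relation to a random set of points (see \cite{BLMS} and the survey \cite{BL}). Johnston \cite{J1,J2} and Sorkin \cite{S} constructed the free quantum field on such a set from the spectral decomposition of one Hermitian matrix, the Pauli--Jordan matrix.

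The spectrum of this random matrix has been studied numerically. Its large eigenvalues follow a power law, which breaks down at a point called the knee. The eigenvalues beyond the knee dominate the entanglement entropy, and an area law is seen only after they are discarded \cite{SY,SXY}. In dimension $d$, Surya, X and Yazdi \cite[Section 2.4]{SXY} proposed either to keep $\alpha N^{(d-1)/d}$ eigenvalues, with $\alpha$ chosen by hand, or to locate the knee by fitting the data. Jones and Yazdi \cite{JY} recently conjectured the asymptotics of the continuum spectrum and compared it with the top of simulated causal set spectra. To our knowledge, the position of the knee and the law of the eigenvalues near it and beyond it have not been derived. In the present paper we solve this problem for the four-dimensional diamond.

\vs
For $x=(t,\vec x)\in\mathbb R^4$ put $\sigma(x)=t^2-|\vec x|^2$. Let $M=\{|t|+|\vec x|<a_*\}$ be the diamond of volume one, so that $a_*<1$. For timelike separated $x,y\in M$, let $I(x,y)\subset M$ be the open causal interval between them. Its volume is $|I(x,y)|=\pi\sigma(x-y)^2/24$.

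Let $X_1,\dots,X_N$ be independent uniform points of $M$. The {\it link matrix} has $L_{jl}=1$ if $X_j$ lies in the future of $X_l$ and $I(X_j,X_l)$ contains no sample point, and $L_{jl}=0$ otherwise. The Pauli--Jordan matrix is $\ri\Delta_N=\ri\beta^{-1}\sqrt N(L-L^T)$, where $\beta=2\pi\sqrt6$ \cite{J1}. The matrix $N^{-1}\ri\Delta_N$ is meant to approximate the compact operator $\ri\Delta$ on $L^2(M)$ with kernel $\frac{\ri}{2\pi}\sgn(t_x-t_y)\,\delta_0(\sigma(x-y))$, where $\delta_0$ is the Dirac function. We multiply both by $\beta N^{1/4}$ and compare
$$
H=\ri N^{-1/4}(L-L^T)\qquad\hbox{with}\qquad D=\beta N^{1/4}\,\ri\Delta .
\eqno(1.1)
$$
Both spectra are symmetric about zero. We write $\lambda_1(A)\ge\lambda_2(A)\ge\dots$ for the largest eigenvalues of $A$, and $\CN(u;A)$ for the number of eigenvalues greater than $u$.

For $\phi\in C(\bar M)$, extended by zero, define
$$
\CS\phi(x)=\frac{\sqrt6}{2}\int_{S^2}\int_{\mathbb R}|t|\,\phi\big(x+t(1,\omega)\big)\,dt\,d\omega,
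$$
$$
\CV(\phi)=\frac{\sqrt6}{4}\int_{S^2}\int_{\mathbb R^3}\Big(\int_{\mathbb R}\phi(t,\vec y+t\omega)\,dt\Big)^3d\vec y\,d\omega ,
\eqno(1.2)
$$
where $d\omega$ is the surface measure. Consider the Catalan-type recurrence
$$
a_0=1,\qquad a_s=\sum_{l=0}^{s-1}(\CS a_l)\,a_{s-1-l},\quad s\ge1.
\eqno(1.3)
$$
The numbers $\int_Ma_s\,dx$ are the even moments of a symmetric probability measure $\mu$ with compact support. Let $u_*>0$ be the right end of this support. For $u>u_*$ the series $m_u=\sum_sa_su^{-2s-1}$ converges in $C(\bar M)$ and satisfies
$$
\frac1{m_u}+\CS m_u=u .
\eqno(1.4)
$$
The function $F(u)=\CV(m_u)$ is a continuous decreasing bijection of $(u_*,\infty)$ onto $(0,\alpha)$, where
$$
\alpha=\lim_{u\downarrow u_*}F(u),\qquad 0<\alpha\le128/u_* .
\eqno(1.5)
$$
These facts are proved in Section 5.4.

\vs
{\bf Theorem 1.1.} {\it The following limits hold in probability as $N\to\infty$.

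{\rm(a)} The eigenvalue distribution of $H$ converges weakly to $\mu$.

{\rm(b)} For every $u>u_*$, we have $N^{-3/4}\,\CN(u;H)\to F(u)$.

{\rm(c)} If $1\le k=k_N=o(N^{3/4})$, then $\lambda_k(H)/\lambda_k(D)\to1$.}

\vs
By (a), any level below $u_*$ has order $N$ eigenvalues above it. Together with (b), this locates the knee.

\vs
{\bf Corollary 1.2.} {\it If $k=o(N)$ and $k/N^{3/4}\to b\in(0,\infty]$, then in probability}
$$
\lambda_k(H)\to\begin{cases}F^{-1}(b),& b<\alpha,\\ u_*,& b\ge\alpha.\end{cases}
\eqno(1.6)
$$

In two dimensions the diamond is the unit square in null coordinates $(x_1,x_2)$. The operator $\ri\Delta$ has the kernel $\frac\ri4(\sgn(x_1-y_1)+\sgn(x_2-y_2))$, and $\ri\Delta_N$ is the restriction of this kernel to the sample. There the spectrum does not leave the continuum law at $k\asymp N^{(d-1)/d}=\sqrt N$.

\vs
{\bf Proposition 1.3.} {\it In two dimensions, if $k\to\infty$ and $k=o(N)$, then in probability $\lambda_k(N^{-1}\ri\Delta_N)/\lambda_k(\ri\Delta)\to1$.}

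\vs
{\it Remarks}

1. The Weyl law (Lemma 4.3) gives $\lambda_k(D)\sim(\CV(1)N^{3/4}/k)^{1/3}$ as $k\to\infty$. Since $m_u\ge u^{-1}+a_1u^{-3}$, the limit (1.6) is strictly greater than the continuum value. So the range in (c) is optimal. The number of positive eigenvalues above the bulk is $\alpha N^{3/4}$ in the sense of (1.6). This confirms the exponent $3/4$ and gives a canonical value for the constant.

2. The measure $\mu$ is not a semicircle law. Its fourth moment $2\int a_1^2$ exceeds $2(\int a_1)^2$, because $a_1=\CS1$ is not constant.

3. The results carry over to Poisson sprinklings by conditioning on the number of points. We have no closed form for $u_*$ or $\alpha$, and we make no claim about the entropy obtained after truncation.

\vs
Let us discuss the proof. A row of $H$ has about $\sqrt N$ non-zero entries. If these entries carried independent signs, the moments of $H$ would be dominated by tree-type walks, as in Wigner's method \cite{W}. This leads to (1.3) and to the quadratic vector equation (1.4) (cf. \cite{AEK}). The continuum modes act as a perturbation of rank of order $N^{3/4}$, and the knee is a transition of Baik--Ben Arous--P\'ech\'e type (see \cite{BBP,BN} and, for growing rank, \cite{Hu}).

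The difficulty is that about $N^{3/2}$ links are determined by only $N$ points. Moreover, each point has two roles: it is an endpoint of some links and an obstacle to others. Thus $H$ is not a kernel matrix in the sense of \cite{KG}. Our main step, Theorem 3.1, removes both kinds of dependence by an interpolation of Lindeberg type (cf. \cite{C}). Its error is bounded in terms of the number of eigenvalues being counted, which allows us to reach the precision $o(N^{3/4})$.

\section{Links, obstacles and kernel matrices}

We write $a\lesssim b$ if $a\le C(\log N)^Cb$, where $C$ may depend on fixed parameters and test functions. The letter $C_0$ denotes absolute constants. An event holds {\it with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-a})$ for every $a$. The quantities we average are bounded by powers of $N$, so such failures can be ignored in expectations.

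Kernels act on $L^2(M,\nu)$ with $d\nu=N\,dx$. For a kernel $\varphi$, put $\hat\varphi=(\varphi(X_j,X_l))_{j,l}$ and $|\varphi|_q=\sup_x\|\varphi(x,\cdot)\|_{L^q(\nu)}$. The operator norm is $\|\cdot\|$, the Schatten norms are $\|\cdot\|_q$, and $\mathsf s_j$ is the $j$-th singular value. If $A-A'=B_1+B_2+B_3$, all operators are self-adjoint and $\|B_2\|\le\eta$, then Weyl's inequalities give
$$
\CN(u+2\eta;A)\le\CN(u;A')+\rank B_1+\eta^{-q}\|B_3\|_q^q .
\eqno(2.1)
$$

\subsection{Geometry near the light cone}

Put $\delta=N^{-1/2}\log N$ and $r=N^{-1/6}$. We write $x\sim y$ if $0<\sigma(x-y)\le\delta$, and set
$$
\ell(x,y)=\ri N^{-1/4}\sgn(t_x-t_y)\,1[x\sim y].
$$
W.o.p. every link satisfies $X_j\sim X_l$. We may therefore redefine $H$ by
$$
H_{jl}=\ell(X_j,X_l)\prod_{k\ne j,l}1[X_k\notin I(X_j,X_l)].
$$
Let $J(x,y)$ be the set of $z\in I(x,y)$ with $|t_z-t_x|\ge r$ and $|t_z-t_y|\ge r$. Let $H^J$ be defined like $H$, with $J$ in place of $I$.

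\vs
{\bf Lemma 2.1.} {\it Let all points lie in $M$. A section of a set means its intersection with a hyperplane $t={\rm const}$.

{\rm(i)} $|\{y\sim x:|t_y-t_x|\le b\}|\le C\delta b^2$. If $x\sim y$ and $T=|t_x-t_y|$, then $|I(x,y)|\le\min(\delta^2,T^4)$, and the sections of $I(x,y)$ have volume at most $4|I(x,y)|/T$.

{\rm(ii)} $|\{y:y\sim x,\ y\sim x'\}|\le C\delta^2/(\delta+|x-x'|)$, where $|x-x'|$ is the Euclidean distance.

{\rm(iii)} The sections of $\{y\sim x:z\in I(x,y)\}$ have volume at most $\pi\delta^2/|t_z-t_x|$. This set is empty unless $z\sim x$.

{\rm(iv)} $\int_{y\sim x}|I(x,y)\setminus J(x,y)|\,dy\lesssim\delta^3r^2$.}

\vs
We prove Lemma 2.1 in Section 5.1. Part (iv) gives
$$
\E\|H-H^J\|_2^2\lesssim N^{5/2}\delta^3r^2\lesssim N^{2/3}.
\eqno(2.2)
$$

The sets in (i) and (iii), cut by time slabs, are semialgebraic of bounded complexity. By the Vapnik--Chervonenkis relative deviation inequality, a sample of $n\le2N$ points is w.o.p. {\it regular}, which means that every such set $B$ contains $\lesssim N|B|+1$ of its points. Subsets of regular samples are regular.

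The effect of an obstacle at $z$ is bounded by the kernel
$$
Q_z(x,y)=N^{-1/4}\,1[x\sim y,\ z\in I(x,y)].
$$
We define $Q_z^J$ in the same way with $J$.

\vs
{\bf Lemma 2.2.} {\it For a regular sample and all $z$, the matrix $\hat Q_z$ has $\lesssim N^{1/2}$ non-zero rows, and}
$$
\|\hat Q_z\|_2\lesssim1,\qquad\Big\|N\int\hat Q_z^2\,dz\Big\|\lesssim1,\qquad\|\hat Q^J_z\|+\|Q^J_z\|\lesssim N^{-1/6}.
\eqno(2.3)
$$

{\it Proof.} Let $t_j$ be the time of $X_j$. By (i) and a dyadic decomposition,
$$
\sum_{j:\,X_j\sim x}\min\big(N^{1/2},|t_j-t_x|^{-1}\big)\lesssim N^{1/2}\quad\hbox{for all }x.
\eqno(2.4)
$$
Let $d_z(j)$ be the number of non-zero entries in row $j$ of $\hat Q_z$. It vanishes unless $X_j\sim z$, and $d_z(j)\lesssim\min(N^{1/2},|t_j-t_z|^{-1})$ by (i) and (iii). This bounds the number of rows and, with (2.4), the norm $\|\hat Q_z\|_2$.

By (i) and (2.4), the $j$-th row sum of $N\int\hat Q_z^2dz$ is
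$$
N^{1/2}\sum_{l:\,X_l\sim X_j}\int_{I(X_j,X_l)}d_z(l)\,dz\ \lesssim\ N^{1/2}\sum_{l:\,X_l\sim X_j}\frac{|I(X_j,X_l)|}{|t_j-t_l|}\ \lesssim\ 1 .
$$

Finally, put $b_j=|t_j-t_z|$, which is at least $r$ for the non-zero rows of $\hat Q^J_z$. By (iii), row $j$ has $\lesssim1+b/b_j$ non-zero entries $(j,l)$ with $b_l\le b$. So the part of $\hat Q_z^J$ with $b_j\le b_l$ has $\lesssim1/r$ entries in each row and $\lesssim1$ in each column. By the Schur test its norm is $\lesssim N^{-1/4}r^{-1/2}=N^{-1/6}$. The remaining part is dominated by its transpose. For $Q^J_z$, replace the counting measure by $\nu$. $\Box$

\subsection{The mean kernel}

Put $p=\ell\,e^{-N|I|}$ and $p^J=\ell\,e^{-N|J|}$. By Lemma 2.1(iv), $|p^J-p|_1\lesssim N^{-1/12}$.

We regard $M$ as a subset of $(-1,1)\times\mathbb T^3$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The operators $p$ and $D$ are compressions to $M$ of convolutions. At time difference $t$, their spatial Fourier multipliers at $\xi\in\mathbb Z^3$ are
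$$
\ri\beta N^{1/4}\sgn t\int_0^\delta\gamma(s)\,\frac{\sin\big(|\xi|\sqrt{(t^2-s)_+}\big)}{|\xi|}\,ds
\qquad\hbox{and}\qquad
\ri\beta N^{1/4}\,\frac{\sin(t|\xi|)}{|\xi|},
\eqno(2.5)
$$
where $\gamma(s)=\sqrt{N/6}\,e^{-\pi Ns^2/24}$ is a probability density on $(0,\infty)$. The norm of such an operator is at most the supremum over $\xi$ of the $L^1(-2,2)$-norm of its multiplier. Since $|t|-\sqrt{(t^2-s)_+}\le\min(|t|,s/|t|)$, we get $\|p-D\|\lesssim N^{-1/4}$.

Let $p_0$ be obtained from $p$ by a smooth radial frequency cutoff, equal to one for $|\xi|\le N^{3/10}$ and to zero for $|\xi|\ge2N^{3/10}$. This cutoff is a convolution with a function of bounded $L^1$-norm. With (2.5) and Parseval's identity, this gives
$$
\|p-p_0\|\le CN^{-1/20},\quad|p_0|_\infty\le CN^{-1/4},\quad|p_0|_1\lesssim N^{1/4},\quad|p_0|_2\le CN^{-1/10}.
\eqno(2.6)
$$
For fixed $b>0$, let $D_b$ be the part of $D$ with $|\xi|\le bN^{1/4}$. For large $N$,
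$$
\rank D_b\le C_0b^3N^{3/4},\quad\|D-D_b\|\le C_0/b,\quad|D_b|_\infty\le CN^{-1/4},\quad|D_b|_2\le CN^{-1/8}.
\eqno(2.7)
$$
We fix $\kappa\in(0,1]$ and put $P=D_{1/\kappa}-D_\kappa$. Then $\|P\|\le C$, and $P=0$ if $\kappa=1$.

The kernels $p_0$ and $P$ are H\"older continuous with constants polynomial in $N$. Bernstein's inequality on a fine net shows that w.o.p.
$$
\sup_x\sum_j\big(|p_0(X_j,x)|^2+|P(X_j,x)|^2\big)\lesssim N^{-1/5}.
\eqno(2.8)
$$
All these kernels are Hermitian and purely imaginary. Their matrices therefore have zero diagonal and symmetric spectrum.

\subsection{Norm estimates}

The first part of the next lemma is Rudelson's inequality \cite{R}. The second follows from it by a known decoupling argument (see e.g. \cite{FZ}). Proofs are included in Section 5.2.

\vs
{\bf Lemma 2.3.} {\it Let $n\le2N$.

{\rm(i)} If $v_1,\dots,v_n$ are independent vectors in a Hilbert space with $\|v_j\|\le b$, and $\Gamma=\sum v_jv_j^*$, then $\|\Gamma-\E\Gamma\|\lesssim b\|\E\Gamma\|^{1/2}+b^2$ w.o.p.

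{\rm(ii)} For a non-random Hermitian kernel $\varphi$ with zero diagonal and a sample of $n$ points, $\|\hat\varphi\|\le C_0\|\varphi\|+(\log N)^{C_0}(|\varphi|_2+|\varphi|_\infty)$ w.o.p.}

\vs
In particular, for fixed $b$, w.o.p.
$$
\|\hat p_0-\hat D_b\|\le C_0/b,\qquad\|\hat P\|\le C.
\eqno(2.9)
$$

{\bf Lemma 2.4.} {\it Take a sample of $n\le2N$ points and a set $\CK$ of $N-1$ or $N$ indices. For each $k\in\CK$, let $Z_k$ be either $X_k$ or a new independent uniform point. Let $O$ stand for $I$ or $J$, and put
$$
T_{jl}=\ell(X_j,X_l)\prod_{k\in\CK\setminus\{j,l\}}1[Z_k\notin O(X_j,X_l)].
$$
Then $\|T-\hat p_0\|\lesssim1$ w.o.p.}

\vs
{\it Proof.} Let $\bar T$ be obtained by replacing each indicator by $1-|O(X_j,X_l)|$. Its entries differ from those of $\hat p$ (or $\hat p^J$) by $\lesssim N^{-1}|\ell|$. So $\|\bar T-\hat p_0\|\lesssim1$ by the Schur test and Lemma 2.3(ii).

By telescoping, $(T-\bar T)_{jl}=\sum_kd^{(k)}_{jl}$, where
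$$
d^{(k)}_{jl}=\ell(X_j,X_l)\prod_{k'<k}1[Z_{k'}\notin O]\ \big(|O|-1[Z_k\in O]\big)\prod_{k'>k}(1-|O|).
\eqno(2.10)
$$
Here $O=O(X_j,X_l)$ and $k,k'\in\CK\setminus\{j,l\}$; we set $d^{(k)}_{jl}=0$ for $k\in\{j,l\}$. Let the random set $\CA$ contain each index independently with probability $1/2$. Let $R_\CA$ be the restriction of $\sum_{k\notin\CA}d^{(k)}$ to $\CA\times\CA$. Then $T-\bar T=8\,\E_\CA R_\CA$.

Condition on $\CA$ and on all points with indices in $\CA$. Then $R_\CA$ is a sum of martingale differences, dominated entrywise by $\hat Q_{Z_k}+\int\hat Q_zdz$. If $(X_j)_{j\in\CA}$ is regular, Lemma 2.2 bounds the norms of the differences and of the predictable quadratic variation by $\lesssim1$. The matrix Freedman inequality \cite{T} gives $\|R_\CA\|\le a$ w.o.p., for some non-random $a\lesssim1$. By convexity, $\E(\|T-\bar T\|-8a)_+\le8\,\E(\|R_\CA\|-a)_+$, which is smaller than any power of $N$. $\Box$

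\vs
Let $X'_1,\dots,X'_N$ be an independent copy of the sample. We introduce the random kernel
$$
h(x,y)=\ell(x,y)\prod_{k=1}^N1[X'_k\notin J(x,y)]-p_0(x,y).
\eqno(2.11)
$$
The estimates above give $|h|_\infty\le CN^{-1/4}$, $|h|_1\lesssim N^{1/4}$ and $\|\E h\|\lesssim N^{-1/20}$.

\vs
{\bf Lemma 2.5.} {\it The operator $\CR=h-\E h$ satisfies $\E\|\CR\|_4^4\lesssim N^{2/3}$.}

\vs
{\it Proof.} As in (2.10), $\CR=\sum d_k$ with self-adjoint martingale differences whose kernels are dominated by $Q^J_{X'_k}+\int Q_z^Jdz$. The noncommutative Burkholder--Gundy inequality \cite{PX} gives $\E\|\CR\|_4^4\le C\,\E\Tr(\sum d_k^2)^2$. We replace the kernels by their majorants, which are independent, and obtain
$$
\E\|\CR\|_4^4\le C\Tr V^2+CN\int\|Q^J_z\|_4^4\,dz,\qquad V=N\int(Q_z^J)^2dz .
$$
We have $\int\|Q^J_z\|_2^2dz\le CN^{3/2}\delta^3\lesssim1$. So the second term is $\lesssim N^{2/3}$ by (2.3). Further, $\Tr V^2=\iint v^2\,dx\,dx'$, where
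$$
v(x,x')=N^{5/2}\int_{y\sim x,\ y\sim x'}|J(x,y)\cap J(x',y)|\,dy .
$$
By Lemma 2.1(ii), $v\lesssim N^{1/2}/(\delta+|t_x-t_{x'}|)$. By (i) and (iii), $\int v\,d\vec x\,'\le CN^{5/2}\delta^5/r\lesssim1/r$ for each $t_{x'}$. Hence $\Tr V^2\lesssim N^{1/2}/r=N^{2/3}$. $\Box$

\section{Comparison with randomly signed matrices}

We define a family of matrices $K_\theta$, $0\le\theta\le2$. For $\theta\le1$, let $Z_k=X'_k$ with probability $\theta$ and $Z_k=X_k$ otherwise, independently for $k=1,\dots,N$. Put $K_\theta=T-\hat p_0+\hat P$, where $T$ is the matrix of Lemma 2.4 with $O=J$. For $\theta>1$, put
$$
(K_\theta)_{jl}=\varepsilon_{jl}\,h(X_j,X_l)+P(X_j,X_l),
$$
where $\varepsilon_{jl}=\varepsilon_{lj}$ are independent signs, equal to $-1$ with probability $(\theta-1)/2$. Thus
$$
K_0=H^J-\hat p_0+\hat P,\qquad K_2=W+\hat P,
\eqno(3.1)
$$
where $W$ is $\hat h$ with independent symmetric signs.

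A {\it test function} is a smooth $f:\mathbb R\to[0,1]$ whose derivative has compact support. Put $\tau=N^{-1/50}$.

\vs
{\bf Theorem 3.1.} {\it Let $f$ and $\chi$ be test functions, with $\chi=1$ in a neighbourhood of the support of $f'$. Then}
$$
\sup_\theta\big|\E\Tr f(K_\theta)-\E\Tr f(K_2)\big|\lesssim\tau\Big(N^{3/4}+\sup_\theta\E\Tr\chi(K_\theta)\Big).
\eqno(3.2)
$$

We use two standard properties of test functions:
$$
|\Tr f(A)-\Tr f(A')|\le C\rank(A-A'),\qquad\|f(A)-f(A')\|\le C\|A-A'\| .
\eqno(3.3)
$$
The matrices $K_1$ and $\hat h+\hat P$ differ only at pairs $X_j\sim X_l$ for which $J(X_j,X_l)$ contains $X'_j$ or $X'_l$. The expected number of such pairs is $\lesssim N^{1/2}$, so the jump at $\theta=1$ is negligible. It suffices to prove that for $\theta\ne1$
$$
\Big|\frac d{d\theta}\E\Tr f(K_\theta)\Big|\lesssim\tau(N^{3/4}+n_\chi),\qquad n_\chi=\E\Tr\chi(K_\theta).
\eqno(3.4)
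$$

\subsection{Regular and singular parts of resolvents}

The Helffer--Sj\"ostrand formula gives a linear functional $\CJ$ on functions of $\zeta\in\mathbb C$ such that $\CJ[(\zeta-\lambda)^{-1}]=f'(\lambda)$ for real $\lambda$. It is the integral against $-\pi^{-1}\bar\partial$ of an almost analytic extension of $f'$ supported in ${\rm supp}\,f'\times[-1,1]$. It vanishes on functions holomorphic near this set, and $|\CJ[\phi]|\le C\sup|{\rm Im}\,\zeta|^{10}|\phi(\zeta)|$, with the supremum taken over this set. Only lower powers of $|{\rm Im}\,\zeta|^{-1}$ occur below, so we omit them and treat resolvents as bounded.

We split a resolvent $G=(\zeta-A)^{-1}$ into its {\it singular part} $\chi(A)G$ and its {\it regular part} $(1-\chi(A))G$. The functional $\CJ$ annihilates any product of regular parts. Hence, in estimating $\CJ$ of a product of resolvents, we may assume that one factor is singular and that the others are merely bounded.

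\subsection{Replacing the obstacles}

Let $\theta<1$. If the first obstacle is placed at $z$, our matrix is
$$
K[B_z],\qquad\hbox{where}\quad K[B]=\begin{pmatrix}0&\psi^*\\ \psi&A+B\end{pmatrix}.
$$
Here $A$ is computed without the first point and the first obstacle. The column $\psi=\psi(X_1)$ does not depend on $z$, and $B_z$ is dominated entrywise by $\hat Q^J_z$. W.o.p. $\sup_x\|\psi(x)\|\lesssim1$, by regularity and (2.8), and $\sup_z\|B_z\|\lesssim N^{-1/6}$. Also, w.o.p.
$$
\Big\|\int\psi(x)\psi(x)^*d\nu(x)\Big\|\lesssim1 .
\eqno(3.5)
$$
Indeed, this integral is the conditional expectation of $\sum\psi(y)\psi(y)^*$ over $N$ new uniform points $y$. The columns $\psi(y)$ form a block of a matrix $T-\hat p_0+\hat P$ on $2N-1$ points, to which Lemma 2.4 and (2.9) apply.

Put $\Phi(B)=\Tr f(K[B])-\Tr f(A+B)$. The matrices $A+B_{X_1}$ and $A+B_{X'_1}$ have the same law. By exchangeability,
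$$
\frac d{d\theta}\E\Tr f(K_\theta)=N\,\E\big[\Phi(B_{X'_1})-\Phi(B_{X_1})\big].
$$
Let $B$ be one of these two matrices and $0\le s\le1$. The Schur complement formula gives
$$
\frac d{ds}\Phi(sB)=\CJ\big[g\,\psi^*GBG\psi\big],\qquad G=(\zeta-A-sB)^{-1},\quad g=\big((\zeta-K[sB])^{-1}\big)_{11}.
$$
We take one of the three resolvents to be singular and then use (3.3). This gives
$$
\Big|\frac d{ds}\Phi(sB)\Big|\lesssim N^{-1/6}\Big(\chi(K_\theta)_{11}+\|\chi(A)\psi\|+N^{-1/6}\Big).
$$
Now $\E\chi(K_\theta)_{11}=n_\chi/N\le1$. The matrix $A$ is independent of $X_1$, so (3.5), (3.3) and Lemma 2.2 give
$$
\E\|\chi(A)\psi\|^2\lesssim N^{-1}(1+\E\Tr\chi(A))\lesssim(n_\chi+N^{1/2})/N .
$$
Thus the derivative in (3.4) is $\lesssim N^{1/3}\sqrt{n_\chi}+N^{2/3}\lesssim N^{-1/24}(n_\chi+N^{3/4})$. This proves (3.4) for $\theta<1$.

\subsection{Introducing the signs}

Let $\theta>1$. Write $X_1=x$ and $X_2=y$, and replace $\varepsilon_{12}$ by a parameter $s\in[-1,1]$. Let $\CG$ be the resolvent of the resulting matrix. By exchangeability, the left-hand side of (3.4) is at most
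$$
\E\,\Big|\,\CJ\Big[\int_{-1}^1\!\iint h(y,x)\,\CG_{12}\ d\nu(x)\,d\nu(y)\,ds\Big]\Big| .
\eqno(3.6)
$$

Let $A$ be the minor on the indices $l\ge3$, and let $G=(\zeta-A)^{-1}$. For $a=1,2$ introduce the columns $\psi_a(x)=(\varepsilon_{la}h(X_l,x)+P(X_l,x))_{l\ge3}$, and put
$$
g_a(x)=\big(\zeta-\psi_a(x)^*G\psi_a(x)\big)^{-1},\qquad b=sh(x,y)+P(x,y),
$$
$$
c=\psi_1(x)^*G\psi_2(y),\qquad c'=\psi_2(y)^*G\psi_1(x).
$$
Thus $g_a$ is a diagonal resolvent entry of the matrix from which the other one of the two points has been deleted. The Schur complement formula gives $\CG_{12}=g_1(b+c)\CG_{22}$ and $\CG_{22}=g_2+g_2(\bar b+c')\CG_{12}$. Therefore
$$
\CG_{12}=g_1(x)\big(sh(x,y)+P(x,y)+c\big)g_2(y)+O\big(|b|^3+|c|^3+|c'|^3\big).
\eqno(3.7)
$$

{\it Step 1. Removing a part of low rank.} Let $\Pi$ be the spectral projection of the operator $h$ on $\{|\lambda|>\tau\}$. For large $N$ we have $\|\E h\|\le\tau/2$, and so $\|\Pi h\|_4^4\le16\|\CR\|_4^4$. Write $h_x=h(\cdot,x)$, and call an index $l\ge3$ {\it bad} if $\|\Pi h_{X_l}\|>\tau$. Given $h$, the expected number of bad indices is at most $\tau^{-2}\|\Pi h\|_2^2\le\tau^{-4}\|\Pi h\|_4^4$. Put
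$$
\varrho=\tau^{-4}\|\Pi h\|_4^4+\#\{\hbox{bad indices}\}+\rank P .
$$
By Lemma 2.5, $\E\varrho\lesssim N^{3/4}$, because $2/3+4/50<3/4$. Splitting $h=(1-\Pi)h+\Pi h$, we see that any operator $B$ with $\|B\|\lesssim1$ satisfies
$$
\|Bh\|_1\lesssim\tau(\|B\|_1+\varrho),\qquad\|Bh\|_2^2\lesssim\tau^2(\|B\|_1+\varrho).
\eqno(3.8)
$$

Define operators from $L^2(\nu)$ to $\mathbb C^{N-2}$ by $\Psi_a\phi=\int\psi_a\phi\,d\nu$ and $(\Psi\phi)_l=\langle h_{X_l},\phi\rangle$. As in (3.5), w.o.p. their norms and $\sup_x\|\psi_a(x)\|$ are $\lesssim1$. Let $\Psi'$ be $\Psi(1-\Pi)$ with the bad rows replaced by zero. Then
$$
\Psi_a={\rm diag}(\varepsilon_{la})\,\Psi'+\Psi_a'',\qquad\rank\Psi''_a\le\varrho,\qquad\|\Psi'\|+\|\Psi''_a\|\lesssim1 .
\eqno(3.9)
$$

{\it Step 2. The operator $\Psi'$ is small on a light cone.} Let $w_x$ be the operator of multiplication by the bounded function $(N^{1/4}|h_x|)^{1/2}$. We claim that there is a random set $\Omega\subset M$ such that
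$$
\|\Psi'w_x\|\lesssim\tau\ \hbox{ for }x\notin\Omega,\qquad\E\nu(\Omega)\lesssim N^{2/3}.
\eqno(3.10)
$$
Fix $x$ and $h$. If $|x-x'|\ge N^{-1/3}$, then Lemma 2.1(ii), (2.6) and the Cauchy--Schwarz inequality give
$$
\|w_xh_{x'}\|^2\le C\int|h_x|\,|h_{x'}|\,d\nu\lesssim N^{-1/6}+N^{-1/10}.
$$
Put $v_l=w_x(1-\Pi)h_{X_l}$ if $l$ is not bad and $|X_l-x|\ge N^{-1/3}$, and $v_l=0$ otherwise. These vectors are independent and have norm at most $C\tau$. Moreover, $\sum\E v_lv_l^*\le w_x(1-\Pi)h^2w_x\le C\tau^2$. By Lemma 2.3(i), $\|\sum v_lv_l^*\|\lesssim\tau^2$ w.o.p. This norm equals $\|\Psi'w_x\|^2$ unless a sample point lies within $N^{-1/3}$ of $x$, which has probability $O(N^{-1/3})$. Integration over $x$ proves (3.10).

\vs
{\it Step 3. The terms of (3.7).} The term with $sh$ is odd in $s$ and does not contribute to (3.6). The term with $P$ gives $\Tr(g_1Pg_2h)$, whose modulus is $\lesssim\tau\varrho$ by (3.8).

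The term with $c$ gives
$$
\Tr\big(g_1\Psi_1^*G\Psi_2g_2h\big)=\int g_1(x)\,\psi_1(x)^*G\,\Psi_2(g_2h_x)\,d\nu(x).
\eqno(3.11)
$$
We may take one of $g_1$, $G$, $g_2$ to be singular. If it is $G$, then (3.8) bounds (3.11) by $\lesssim\tau(\Tr\chi(A)+\varrho)$, and $\E\Tr\chi(A)\le n_\chi+C$.

The other two cases are symmetric, so let $g_1$ be singular. It is then bounded by $\chi_1(x)\in[0,1]$, the $(1,1)$ entry of $\chi$ applied to the matrix without the second point. By exchangeability and (3.3), $\E\int\chi_1d\nu\le n_\chi+C$. We can write $g_2h_x=w_x\phi$ with $\|\phi\|^2\lesssim N^{-1/4}|h|_1\lesssim1$. By (3.8), (3.9) and (3.10), the modulus of (3.11) is
$$
\lesssim\ \tau\int\chi_1d\nu+\nu(\Omega)+\Big(\int\chi_1d\nu\Big)^{1/2}\|\Psi_2''g_2h\|_2\ \lesssim\ \tau\Big(\int\chi_1d\nu+\varrho\Big)+\nu(\Omega).
$$

It remains to treat the error term of (3.7). We have $\iint|h||b|^3d\nu\,d\nu\lesssim N^{1/2}$ and $|c|\lesssim1$. Applying (3.9) to $\Psi_2$, we get
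$$
\iint|h||c|^2d\nu\,d\nu\lesssim N^{-1/4}\Big(\int\|\Psi'w_x\|^2d\nu(x)+\|\Psi_1^*G\Psi''_2\|_2^2\Big)\lesssim N^{-1/4}\big(\tau^2N+\nu(\Omega)+\varrho\big).
$$
The same bound holds for $c'$.

All these bounds have expectation $\lesssim\tau(N^{3/4}+n_\chi)$. This proves (3.4) and Theorem 3.1. $\Box$

\section{Tree-type walks and the knee}

\subsection{The matrix $W$}

Put $\Sigma_{jl}=|W_{jl}|^2=|h(X_j,X_l)|^2$.

\vs
{\bf Lemma 4.1.} {\it Let $0\le\phi\in C(\bar M)$. Then $\sum_l\Sigma_{1l}\phi(X_l)-\CS\phi(X_1)$ tends to zero in mean, and it exceeds a fixed $\eta>0$ with probability $\lesssim N^{-1/3}$.}

\vs
{\it Proof.} By (2.8), omitting $p_0$ from (2.11) changes the sum by $\lesssim N^{-1/10}$ w.o.p. We omit it, condition on $X_1=x$ and apply the Efron--Stein inequality.

The points $X_l$ contribute at most $C\delta$ to the variance. An obstacle at a uniform point affects $d$ terms, where $d\lesssim1/r$ w.o.p. and $\E d\le CN\delta^3$. So the obstacles contribute at most $C\,\E d^2\lesssim N^{-1/3}$.

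By Lemma 2.1(iv), the conditional mean differs by $\lesssim r^2$ from
$$
N^{1/2}\int_{y\sim x}e^{-N|I(x,y)|}\phi(y)\,dy=\frac{\sqrt6}2\sum_\pm\int_0^\delta\gamma(s)\int_{\mathbb R^3}\frac{\phi\big(x+(\pm\sqrt{s+|\vec y|^2},\vec y)\big)}{\sqrt{s+|\vec y|^2}}\,d\vec y\,ds .
$$
This tends to $\CS\phi(x)$ boundedly for every $x\in M$. If the argument of $\phi$ lies in $M$, then so does $x+(\pm|\vec y|,\vec y)$, which lies causally between it and $x$. By uniform continuity of $\phi$, the last expression is therefore at most $\CS\phi(x)+o(1)$ uniformly in $x$. Chebyshev's inequality completes the proof. $\Box$

\vs
We need the following consequence of the results of Brailovskaya and van Handel \cite{BH} and of Bandeira, Boedihardjo and van Handel \cite[Corollary 2.2]{BBH}. Let an $N\times N$ Hermitian matrix $Y$ have entries $\varepsilon_{jl}y_{jl}$ with independent symmetric signs, where $|y_{jl}|\le CN^{-1/4}$ and $\max_j\sum_l|y_{jl}|^2\le C$. Then w.o.p., for all positive numbers $\phi_j$,
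$$
\|Y\|\le\max_j\Big(\frac1{\phi_j}+\sum_l|y_{jl}|^2\phi_l\Big)+o(1).
\eqno(4.1)
$$
Indeed, the parameters $v$, $\sigma_*$, $R$ of these papers are $O(N^{-1/4})$, so that $\|Y\|\le\|Y_{\rm free}\|+o(1)$. Lehner's formula \cite{L} states that $\|Y_{\rm free}\|=\inf_{Z>0}\lambda_1(Z^{-1}+\E\,YZY)$, and we take $Z={\rm diag}(\phi_j)$.

\vs
{\bf Lemma 4.2.} {\it Let $u>u_*$. There are $u'<u$ and a set of indices, independent of the signs and of expected size $\lesssim N^{2/3}$, with the following property. Let $W'$ be $W$ with these rows and columns replaced by zero. Then $\|W'\|\le u'$ w.o.p., the eigenvalue distribution of $W'$ tends to $\mu$, and
$$
\frac1N\sum_j\big|\big((u-W')^{-1}\big)_{jj}-m_u(X_j)\big|\to0 ,
\eqno(4.2)
$$
both in probability.}

\vs
{\it Proof.} Choose $u_0>u_*$ and $\eta>0$ with $u'=u_0+2\eta<u$. Remove the indices $j$ for which $\sum_l\Sigma_{jl}m_{u_0}(X_l)>\CS m_{u_0}(X_j)+\eta$. Lemma 4.1 bounds their number. Since $m_{u_0}\ge1/u_0$, the matrix $\Sigma'=(|W'_{jl}|^2)$ has bounded row sums. Now (4.1) with $\phi_j=m_{u_0}(X_j)$ and (1.4) give $\|W'\|\le u'$.

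Fix $s$ and average $(W'^{2s})_{jj}$ over the signs. Only closed walks that use each edge an even number of times contribute. Consider the walks of a given shape with $v$ vertices. Summing along a spanning tree, we see that their total weight is $O(N^{-(s+1-v)/2})$. The leading walks have $v=s+1$ and run once around a plane tree. Dropping the condition that their vertices be distinct costs $O(N^{-1/2})$. Decomposition at the first return to the root shows that the resulting sums $a^N_s(j)$ obey (1.3) with $\Sigma'$ in place of $\CS$.

The square of a diagonal entry is a sum over closed walks that are at the root at half time. The same count shows that $(W'^{2s})_{jj}-a_s^N(j)$ and $(W'^{2s+1})_{jj}$ have mean square $O(N^{-1/2})$.

The matrix $\Sigma'$ is bounded on $\ell^1$ and $\ell^\infty$, and $\E\sum_{j,l}(\Sigma-\Sigma')_{jl}=o(N)$. Lemma 4.1 and induction on $s$ give $N^{-1}\E\sum_j|a_s^N(j)-a_s(X_j)|\to0$. This proves convergence to $\mu$. Expanding the resolvent in a geometric series gives (4.2). $\Box$

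\subsection{Eigenvalues outside the bulk}

The following Weyl law is a consequence of classical results; we derive it in Section 5.3.

\vs
{\bf Lemma 4.3.} {\it For $0\le\phi\in C(\bar M)$, we have $\lim_{s\downarrow0}s^3\,\CN(s;\phi^{1/2}\beta\,\ri\Delta\,\phi^{1/2})=\CV(\phi)$.}

\vs
{\bf Lemma 4.4.} {\it Let $u>u_*$. Then $\E\,\CN(u;K_2)\lesssim N^{3/4}$, and $\E\,\CN(u;K_2)\lesssim N^{2/3}$ if $\kappa=1$. Moreover,}
$$
\lim_{\kappa\to0}\ \limsup_{N\to\infty}\big|N^{-3/4}\E\,\CN(u;K_2)-F(u)\big|=0 .
\eqno(4.3)
$$

{\it Proof.} Replacing $W$ by $W'$ changes the expected count by $\lesssim N^{2/3}$. W.o.p. the matrix $G=(u-W')^{-1}$ is positive and bounded, and then
$$
\CN(u;W'+\hat P)=\CN(1;G^{1/2}\hat PG^{1/2})\le\rank P .
\eqno(4.4)
$$
This gives the first two claims. It also shows that it suffices to study (4.4) in probability.

By (2.5), $\hat P=U\Lambda U^*$. The columns of $U$ are indexed by the $n_0\asymp N^{3/4}$ pairs $(\xi,\pm)$ with $\kappa<N^{-1/4}|\xi|\le1/\kappa$, and
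$$
U_{j,(\xi,\pm)}=(8\pi^3N)^{-1/2}e^{\ri(\pm|\xi|t_j+\xi\cdot\vec X_j)},\qquad\Lambda={\rm diag}\Big(\pm\frac{\beta N^{1/4}}{2|\xi|}\Big).
\eqno(4.5)
$$
So the count (4.4) equals $\CN(1;\Gamma^{1/2}\Lambda\Gamma^{1/2})$, where $\Gamma=U^*GU$. We claim that in probability
$$
\|\Gamma-\Gamma_0\|_1=o(n_0),\qquad\hbox{where}\quad\Gamma_0=\E\,U^*{\rm diag}(m_u(X_j))\,U .
\eqno(4.6)
$$

The rows of $U$ have squared norm at most $n_0/N$. Given the points, the law of $G$ is invariant under conjugation by a diagonal matrix of signs. Averaging over such matrices, we see that the off-diagonal part of $G$ contributes to $\Gamma$ a matrix whose mean squared Hilbert--Schmidt norm is at most $2(n_0/N)^2\|G\|_2^2=O(n_0^2/N)$. Its trace norm is therefore $o(n_0)$. By (4.2), replacing $G_{jj}$ by $m_u(X_j)$ also costs $o(n_0)$ in trace norm. What remains is a sum of independent matrices with mean $\Gamma_0$ and Hilbert--Schmidt variance $O(n_0^2/N)$. This proves (4.6).

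The Powers--St\o rmer inequality gives $\|\Gamma^{1/2}-\Gamma_0^{1/2}\|_2^2\le\|\Gamma-\Gamma_0\|_1$. Since $\|\Lambda\|\le C$ and $\Tr\Gamma+\Tr\Gamma_0\le Cn_0$, we obtain
$$
\big\|\Gamma^{1/2}\Lambda\Gamma^{1/2}-\Gamma_0^{1/2}\Lambda\Gamma_0^{1/2}\big\|_1=o(N^{3/4}).
$$
The matrix $\Gamma_0^{1/2}\Lambda\Gamma_0^{1/2}$ has the same non-zero eigenvalues as the operator $m_u^{1/2}Pm_u^{1/2}$. By (2.7), this operator differs from $m_u^{1/2}Dm_u^{1/2}$ by a term of rank at most $C_0\kappa^3N^{3/4}$ and a term of norm at most $C_0\kappa\max m_u$. By Lemma 4.3, $N^{-3/4}\CN(s;m_u^{1/2}Dm_u^{1/2})\to s^{-3}F(u)$ for every $s>0$. Now (2.1) gives (4.3). $\Box$

\subsection{Proof of Theorem 1.1}

{\it Concentration.} We first show that every test function satisfies
$$
{\rm Var}\,\Tr f(H)\lesssim N .
\eqno(4.7)
$$
Let $A$ be the matrix $H$ built from $X_2,\dots,X_N$ alone, with the same normalization. The minor of $H$ on these points is $A+B_{X_1}$, where now $B_z$ is dominated by $\hat Q_z$. By (3.3) and Taylor's formula,
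$$
|\Tr f(H)-\Tr f(A)|\le C+|\Tr f'(A)B_{X_1}|+C\|B_{X_1}\|_2^2 .
$$
The last term is $\lesssim1$ by (2.3). Each entry of $B_z$ is non-zero only for $z$ in a set of volume at most $\delta^2$. The Cauchy--Schwarz inequality thus gives $\int|\Tr f'(A)B_z|^2dz\lesssim\delta^2\|f'(A)\|_2^2\lesssim1$. The Efron--Stein inequality yields (4.7). So it suffices to prove (a) and (b) for expectations.

\vs
{\it Part (a).} Take $\kappa=1$ and $\chi=1$. Theorem 3.1 and Lemma 4.2 give $N^{-1}\E\Tr f(K_0)\to\int f\,d\mu$. For any fixed $b$,
$$
H-K_0=\hat D_b+(\hat p_0-\hat D_b)+(H-H^J).
$$
We apply (2.1) with (2.2), (2.7) and (2.9), and then let $b\to\infty$.

\vs
{\it Part (b).} Fix $u>u_*$. Let $f_0=1$. Choose increasing test functions $f_1,\dots,f_{13}$ that pass from $0$ to $1$ on successive disjoint closed subintervals of $(u_*,u)$. Put $n_j=\sup_\theta\E\Tr f_j(K_\theta)$. By Theorem 3.1 and Lemma 4.4,
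$$
n_j\lesssim N^{3/4}+\tau\,n_{j-1}.
$$
Since $\tau^{13}N\le N^{3/4}$, we get $\sup_\theta\E\,\CN(u;K_\theta)\lesssim N^{3/4}$ for every $u>u_*$. We apply Theorem 3.1 once more. For every test function that vanishes in a neighbourhood of $(-\infty,u_*]$, it gives
$$
|\E\Tr f(K_0)-\E\Tr f(K_2)|\lesssim\tau N^{3/4}=N^{0.73}.
\eqno(4.8)
$$
As $F$ is continuous, (4.3) holds for $K_0$ as well. By (3.1),
$$
H-K_0=\hat D_\kappa+(\hat p_0-\hat D_{1/\kappa})+(H-H^J).
\eqno(4.9)
$$
The first term has rank at most $C_0\kappa^3N^{3/4}$, the second has norm at most $C_0\kappa$ w.o.p., and the third satisfies (2.2). We apply (2.1) in both directions and let $N\to\infty$ and then $\kappa\to0$. This gives $N^{-3/4}\E\,\CN(u;H)\to F(u)$.

\vs
{\it Part (c).} Take $\kappa=1$ and put $B=H-\hat D_1$. By Lemma 2.4 and (2.9), $\|B\|\lesssim1$ w.o.p. By (4.8), (4.9), Lemma 4.4 and Markov's inequality, with probability tending to one
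$$
\mathsf s_j(B)\le C\quad\hbox{for all }j\ge N^{0.74}.
\eqno(4.10)
$$

Write $\hat D_1=U\Lambda U^*$ as in (4.5), now with $|\xi|\le N^{1/4}$. The mode $\xi=0$ is represented by the functions $1$ and $t$ and by a $2\times2$ block of $\Lambda$. We have $\mathsf s_j(\Lambda)\le CN^{1/4}j^{-1/3}$. Put $\Gamma=U^*U$ and $\Gamma_1=\E\Gamma$. Orthogonality on the torus gives $\|\Gamma_1\|\le C$. Lemma 2.3(i) gives $\|\Gamma-\Gamma_1\|\lesssim N^{-1/8}$, and hence $\|\Gamma^{1/2}-\Gamma_1^{1/2}\|\lesssim N^{-1/16}$. It follows that
$$
\mathsf s_{2j+1}\big(\Gamma^{1/2}\Lambda\Gamma^{1/2}-\Gamma_1^{1/2}\Lambda\Gamma_1^{1/2}\big)\lesssim N^{1/4-1/16}(j+1)^{-1/3}.
$$
These two matrices have the non-zero eigenvalues of $\hat D_1$ and $D_1$, respectively. Take $j=\lfloor kN^{-1/200}\rfloor$. Weyl's inequalities and (2.7) give
$$
\lambda_{k+3j}(D)-\eta_k\le\lambda_k(H)\le\lambda_{k-3j}(D)+\eta_k,\qquad\eta_k=\mathsf s_{j+1}(B)+C+N^{1/5}k^{-1/3}.
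$$

By Lemma 4.3, $\lambda_k(D)\asymp N^{1/4}k^{-1/3}\to\infty$ and $\lambda_{k\pm3j}(D)/\lambda_k(D)\to1$; note that $j=0$ unless $k\ge N^{1/200}$. If $k\ge N^{0.746}$, then $\mathsf s_{j+1}(B)\le C$ by (4.10). Otherwise $\lambda_k(D)$ exceeds a positive power of $N$, while $\|B\|\lesssim1$. In both cases $\eta_k=o(\lambda_k(D))$. Theorem 1.1 is proved. $\Box$

\section{Auxiliary statements}

\subsection{Proof of Lemma 2.1}

Write $y-x=(t,R\omega)$ and $s=t^2-R^2$. The volume element is $\frac12R\,ds\,dt\,d\omega$, and $R\le|t|$. This gives the first bound of (i). The second follows from the formula for $|I|$. For the third, note that the convex set $I(x,y)$ contains the double cone with apexes $x$ and $y$ over any of its sections.

\vs
(ii) The function $\sigma(y-x)-\sigma(y-x')$ is affine in $y$, with gradient of length $2|x-x'|$. So our set lies in a slab of width $w=\delta/|x-x'|$. In view of (i), it suffices to show that this slab meets $\{y\sim x\}$ in volume at most $C\delta w$. Let $(e_0,\vec e\,)$ be its unit normal.

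If $|\vec e\,|\ge1/4$, then for fixed $s$ and $t$ the admissible directions $\omega$ have measure at most $Cw/R$, and the bound follows. Let $|\vec e\,|<1/4$. For fixed $s$ and $\omega$, the $t$-derivative of $e_0t+R\,\vec e\cdot\omega$ has modulus at least $1/2$ when $|t|\ge2\sqrt\delta$. So the admissible values of $t$ in this range have measure at most $Cw$. The part with $|t|<2\sqrt\delta$ lies in a ball of radius $C\sqrt\delta$ and contributes at most $C\delta^{3/2}w$.

\vs
(iii) By time reversal we may assume that $z-x=(a,\vec v)$ and $y-z=(b,\vec w)$ are future timelike. In the identity
$$
\sigma(y-x)=\sigma(z-x)+\sigma(y-z)+2(ab-\vec v\cdot\vec w)
\eqno(5.1)
$$
all three terms are positive, so each is at most $\delta$. In particular $z\sim x$. Let $w_1$ be the component of $\vec w$ along $\vec v$. Then $|w_1|\le b$ and $\max(w_1,0)\ge b-\delta/(2a)$, so $w_1$ lies in an interval of length at most $\delta/a$. Given $b$ and $w_1$, the condition $0<\sigma(y-z)\le\delta$ confines the other two components to a set of area at most $\pi\delta$.

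\vs
(iv) The interval $I(x,y)$ is centrally symmetric, so it suffices to consider its tip at $x$. Put $s=\sigma(z-x)\le2a(a-|\vec v|)$. The last term of (5.1) is at least $bs/a$, and hence $b\le a\delta/s$. Integrating first over $y$ and using (iii), we get the bound
$$
C\int_0^r\int_0^\delta a\cdot\frac{\delta^2}a\,\min(2,a\delta/s)\,ds\,da\lesssim\delta^3r^2 .\qquad\Box
$$

\subsection{Proof of Lemma 2.3}

(i) Symmetrize, and apply the noncommutative Khintchine inequality on the span of the vectors, which has dimension at most $2N$. For $q=(\log N)^2$ this gives
$$
\big(\E\|\Gamma-\E\Gamma\|^q\big)^{1/q}\le C_0\sqrt q\;b\,\big(\E\|\Gamma\|^q\big)^{1/(2q)}.
$$
We solve the resulting quadratic inequality and use Markov's inequality. In particular, $\|\Gamma\|\le2\|\E\Gamma\|+(\log N)^{C_0}b^2$ w.o.p.

(ii) With $\CA$ as in Lemma 2.4, $\hat\varphi$ is four times the average of its $\CA\times\CA^c$ block. Given the points of $\CA$, the columns of this block are independent. By Bernstein's inequality their norms are w.o.p. $\lesssim|\varphi|_2+|\varphi|_\infty$, and we truncate them at this level. The sum of their second moment matrices has norm at most $2\|\sum_{j\in\CA}\varphi_{X_j}\varphi_{X_j}^*\|$, where $\varphi_x=\varphi(\cdot,x)$. The expectation of this last sum is at most $2\varphi^2$, and $\|\varphi_x\|\le|\varphi|_2$. Two applications of (i) give the required bound for the block. It passes to $\hat\varphi$ by convexity, as in Lemma 2.4. $\Box$

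\subsection{Proof of Lemma 4.3}

By the min-max principle, the positive eigenvalues of $\phi^{1/2}\ri\Delta\phi^{1/2}$ increase with $\phi$. We approximate $\phi1_M$ from both sides, boundedly and in $L^1$. It is then enough to treat smooth $\phi\ge0$ supported in a small neighbourhood of $\bar M$ in $(-1,1)\times\mathbb T^3$.

For $g\in L^2(\mathbb T^3)$ with mean zero, put $(T_\pm g)(t,\cdot)=(2|\nabla|)^{-1/2}e^{\pm\ri t|\nabla|}g$. By (2.5), up to rank two,
$$
\phi^{1/2}\ri\Delta\phi^{1/2}=A_+-A_-,\qquad A_\pm=\phi^{1/2}T_\pm T_\pm^*\phi^{1/2}\ge0 .
$$
The operator $A_+$ has the same non-zero eigenvalues as $T_+^*\phi T_+$. By Egorov's theorem, the latter is a classical pseudodifferential operator of order $-1$ with principal symbol
$$
\mathfrak a(\vec y,\xi)=\frac1{2|\xi|}\int\phi(t,\vec y-t\xi/|\xi|)\,dt .
$$
For a self-adjoint operator of this kind, the theorem of Birman and Solomyak \cite{BS} (see also \cite{P}) states that $s^3\CN(s)\to(2\pi)^{-3}|\{\mathfrak a>1\}|$; no ellipticity is required. In polar coordinates this limit equals $\beta^{-3}\CV(\phi)$. Since $A_-\ge0$, the upper bound follows.

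The Fourier matrix elements of $T_+^*\phi T_-$ contain the Fourier transform of $\phi$ at time frequency $|\xi|+|\xi'|$, so they decrease rapidly. Thus $\mathsf s_j(A_+A_-)=O(1/j)$. Let $\Pi_s$ be the spectral projection of $A_+$ on $(s,\infty)$. Then $\mathsf s_j(\Pi_sA_-\Pi_s)\le C/(sj)$. So for fixed $\eta>0$, we have $A_+-A_->(1-\eta)s$ on a subspace of codimension $O(s^{-2})$ in the range of $\Pi_s$. This gives the lower bound. $\Box$

\subsection{The functions $m_u$ and $F$}

Let $q=(q_0,\vec q\,)$ be the vector from $x\in\bar M$ to the top of the diamond. The ray $x+t(1,\omega)$ leaves $\bar M$ at $t=\sigma(q)/(2q_0-2\vec q\cdot\omega)\le q_0$. At each point of $\bar M$ this exit time is continuous in $x$ for almost every $\omega$, and the same holds for past rays. So $\CS$ maps $C(\bar M)$ into itself. It is bounded and preserves positivity. It is also symmetric, because
$$
\int\phi_1\,\CS\phi_2\,dx=\frac{\sqrt6}2\iint d\vec y\,d\omega\iint|t-t'|\,\phi_1(t,\vec y+t\omega)\,\phi_2(t',\vec y+t'\omega)\,dt\,dt' .
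\eqno(5.2)
$$

For such operators, \cite[Theorem 2.1]{AEK} states that (1.4) has, for non-real $u$, a solution $\int(u-\lambda)^{-1}d\mu_x(\lambda)$, where the $\mu_x$ are probability measures with uniformly bounded supports. Expansion at infinity shows that $\mu_x$ is symmetric with even moments $a_s(x)$. We put $\mu=\int\mu_xdx$. Then $a_s(x)\le u_*^{2s}$ for almost every $x$, and by continuity for every $x$. So the series for $m_u$ converges uniformly when $u>u_*$. Its terms are non-negative, and therefore $F$ is continuous, strictly decreasing and tends to zero at infinity.

It remains to prove the upper bound in (1.5). Write $m=m_u$ and $v=-\partial_um_u>0$. Differentiating (1.4), we get $m\,\CS v\le v/m$. By the Schur test with the function $v/m$, the operator $\phi\mapsto m\,\CS(m\phi)$ is a contraction on $L^2(M,dx)$. Since $um=1+m\,\CS m$, we obtain $\int m^2dx\le4/u^2$. This bound is also due to \cite{AEK}.

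Any bounded integrable $g\ge0$ on the line satisfies
$$
\Big(\int g\Big)^3\le64\iint|t-t'|\,g(t)^2g(t')\,dt\,dt' .
\eqno(5.3)
$$
To see this, cut the line into four consecutive intervals of equal mass $a$. By reflection we may assume that the second one, of length $b$, is not longer than the third. Take $t$ in the second interval and $t'$ in the fourth. Then $|t-t'|\ge b$, and the integral of $g^2$ over the second interval is at least $a^2/b$. So the double integral is at least $a^3$.

We apply (5.3) on each light ray and use (5.2) and $\CS m\le u$. This gives $F(u)\le32\int m^2\,\CS m\,dx\le128/u$. $\Box$

\subsection{Proof of Proposition 1.3}

It is known that $\lambda_k(\ri\Delta)\sim1/(2\pi k)$ in the unit square \cite{A}. We have $4\ri\Delta_N=S_1+S_2$, where $S_1$ and $S_2$ are the conjugates of the matrix $(\ri\sgn(j-l))$ by independent uniform permutations. This matrix has the eigenvalues $\cot\frac{(2j-1)\pi}{2N}$, $1\le j\le N$. Hence $k^{-1}\CN(u;kS_a/N)\to1/(\pi u)$ for $u>0$.

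Let $A_a$ be the part of $kS_a/N$ with eigenvalues of modulus in $[\kappa,1/\kappa]$. It has rank $O(k)$. It differs from $kS_a/N$ by a term of norm at most $\kappa$ and a term of rank at most $C_0\kappa k$.

The matrix $\E A_a^2$ commutes with all permutations and has trace $O(k)$. So it has one bounded eigenvalue, and the others are $O(k/N)$. Therefore
$$
\E\|A_1A_2\|_2^2=\Tr(\E A_1^2\ \E A_2^2)=O(1+k^2/N)=o(k),
$$
and $\|A_1A_2\|_1=o(k)$ in probability. It follows that $\Tr(A_1+A_2)^s=\Tr A_1^s+\Tr A_2^s+o(k)$ for each $s\ge2$. By the method of moments, the counting functions add up to $o(k)$ away from zero.

We use (2.1) and let $\kappa\to0$. This gives $k^{-1}\CN(u;k(S_1+S_2)/N)\to2/(\pi u)$, and so $\lambda_k(N^{-1}\ri\Delta_N)\sim1/(2\pi k)$ in probability. $\Box$

\end{document}
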